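\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\calL{\mathcal{L}}
\def\calO{\mathcal{O}}
\def\calP{\mathcal{P}}
\def\kk{\Bbbk}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Rigidity of the almost Poisson operad]{An identity in two variables\\ and rigidity of the almost Poisson operad}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Dotsenko proved that an operad with one binary generator is isomorphic to the almost Poisson operad as soon as its associated graded operad for the commutator filtration is. We deduce this theorem from a single short computation, the expansion of the equality $\{xy,xy\}=0$. The same computation shows that the corresponding deformations of the Poisson operad are those of Livernet and Loday, a fact previously derived from a computer classification.
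\end{abstract}

\maketitle

\section{Introduction}

An \emph{almost Poisson algebra} is a vector space with a commutative associative product $ab$ and an anticommutative bracket $\{a,b\}$, related by the Leibniz rule
\[
\{ab,c\}=\{a,c\}b+\{b,c\}a .
\]
The Jacobi identity is not required. These algebras appear in the book of Cannas da Silva and Weinstein \cite{CW} and, as general Poisson algebras, in the work of Shestakov \cite{Sh}.

Poisson algebras are quantized into associative algebras. On the level of operads, this is expressed by a one-parameter family due to Livernet and Loday, studied by Markl and Remm in \cite{MR}. Dotsenko \cite[Th.~4.1]{D} showed that nothing similar exists without the Jacobi identity: the only operad that degenerates to the almost Poisson operad along the commutator filtration is that operad itself. His proof, the only one known to us, first uses symmetries to reduce the possible ternary relations to a family with two parameters. It then removes one parameter by comparing two expansions of $\{a_1a_2,a_3a_4\}$ modulo the cube of the commutator ideal, and the other by comparing two expansions of $\{(a_1a_2)a_3-a_1(a_2a_3),a_4\}$.

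In this note, those four expansions in four variables are replaced by one exact expansion in two variables, and no preliminary analysis of the associator is needed. Expanding $\{xy,xy\}=0$ gives the value of the associator of the commutative product on the triple $(x,\{x,y\},y)$. That one value determines the associator up to a multiple of a double bracket, and a sum over cyclic permutations finishes the proof. For Poisson algebras, the same argument yields the Livernet--Loday family; this case is deduced in \cite[Prop.~3.3]{D} from a computer-assisted theorem of Bremner and Dotsenko \cite{BD}.

We use no results of \cite{BD,D}, but several of our ingredients are borrowed. Polarization is taken from \cite{MR}. The one-parameter form of the deformed Leibniz rule and the use of the cyclic sum of the associator are found in \cite{BD,D}. Expanding the bracket of two products is an idea that goes back to Dirac \cite[\S21]{Dirac}, and our $\{xy,xy\}$ is a specialization of the first of Dotsenko's two elements. What we add is the observation that this specialization can be computed exactly in a few lines, and that it suffices for the whole theorem.

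\section{Filtrations and identities}

We work over a field $\kk$ of characteristic zero, with operads that are reduced and connected; see \cite{LV} for the terminology. Throughout, $\calO$ is an operad generated by one binary operation $\cdot$, or equivalently by the commutative \emph{product} and the anticommutative \emph{bracket}
\[
ab=a\cdot b+b\cdot a,\qquad \{a,b\}=a\cdot b-b\cdot a .
\]
A \emph{monomial} is an iterated composite of these two operations. The $k$-th power $F^k\calO$ of the ideal generated by the bracket is spanned by the multilinear monomials with at least $k$ brackets. We call $F^\bullet\calO$ the \emph{commutator filtration}, and put $\gr\calO=\bigoplus_{k\ge0}F^k\calO/F^{k+1}\calO$. Since $F^n\calO(n)=0$, the spaces $\calO(n)$ and $\gr\calO(n)$ have the same finite dimension.

Let $\calP$ be the almost Poisson operad or the Poisson operad, and assume from now on that $\gr\calO\cong\calP$. The $S_2$-module $\calP(2)$ is the sum of the trivial and the sign representations, so the isomorphism sends the classes of the product and the bracket to nonzero multiples of the product and the bracket of $\calP$. Rescaling either generator is an automorphism of $\calP$, so we may take both factors to be $1$. The assumption then says:
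\begin{itemize}
\item[$(\dagger)$] a linear combination of multilinear monomials with exactly $k$ brackets vanishes in $\calP$ if and only if its value in $\calO$ belongs to $F^{k+1}\calO$.
\end{itemize}
It has the following standard consequence, in which variables may be repeated.

\begin{proposition}\label{prop:indep}
Monomials that are linearly independent in a free $\calP$-algebra are linearly independent in the free $\calO$-algebra on the same generators.
\end{proposition}

\begin{proof}
Take a nontrivial relation between them in the free $\calO$-algebra. We may assume it homogeneous in each generator. Let $f$ be its part with the least number $k$ of brackets. Full linearization preserves the number of brackets, so the linearization of $f$ belongs to $F^{k+1}\calO$, and vanishes in $\calP$ by $(\dagger)$. Identifying the variables again, we see that a positive integer multiple of $f$ vanishes in the free $\calP$-algebra, a contradiction.
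\end{proof}

\section{Prelude: an identity in two variables}

Here is the only computation that we need. We write
\[
(a,b,c)=(ab)c-a(bc)
\]
for the associator of the commutative product, and abbreviate $w=\{x,y\}$.

\begin{proposition}\label{prop:key}
There is a scalar $v\in\kk$ such that, with the notation $a*b=ab+v\{a,b\}$, every $\calO$-algebra satisfies the identities
\begin{gather}
\{ab,c\}=\{a,c\}*b+\{b,c\}*a,\label{eq:Leibniz}\\
(x,w,y)=-2v\,w^2.\label{eq:key}
\end{gather}
\end{proposition}

\begin{proof}
By $(\dagger)$, the element $\{ab,c\}-\{a,c\}b-\{b,c\}a$ is a linear combination of $\{\{a,c\},b\}$, $\{\{b,c\},a\}$ and $\{\{a,b\},c\}$. This element is symmetric in $a,b$. Averaging over their transposition cancels the third term and gives the first two a common coefficient $v$, which proves \eqref{eq:Leibniz}.

Since $w*w=w^2$, Identity \eqref{eq:Leibniz} has the special cases
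\begin{align*}
\{x,xy\}&=w*x, & \{wx,y\}&=\{w,y\}*x+w^2,\\
\{y,xy\}&=-w*y, & \{wy,x\}&=\{w,x\}*y-w^2 .
\end{align*}
From \eqref{eq:Leibniz} and the left column, we get
\[
0=\{xy,xy\}=\{x,xy\}*y+\{y,xy\}*x=(w*x)*y-(w*y)*x .
\]
From the definition of $*$ and the right column, putting $z=\{w,x\}*y+\{w,y\}*x$, we get
\begin{align*}
(w*x)*y&=(wx)y+v\{wx,y\}+v\{w,x\}*y=(wx)y+vw^2+vz,\\
(w*y)*x&=(wy)x+v\{wy,x\}+v\{w,y\}*x=(wy)x-vw^2+vz.
\end{align*}
Subtracting gives $(wx)y-(wy)x+2vw^2=0$, which is \eqref{eq:key}.
\end{proof}

\section{The case of almost Poisson algebras}

It remains to read off the associator from Identity \eqref{eq:key}.

\begin{theorem}[{Dotsenko \cite[Th.~4.1]{D}}]\label{th:main}
Let $\calO$ be an operad generated by one binary operation. If the associated graded operad of its commutator filtration is isomorphic to the almost Poisson operad, then so is $\calO$.
\end{theorem}

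\begin{proof}
The first row of the following table lists six monomials, and the second row lists their values at $a=x$, $b=w$, $c=y$:
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.4}
\setlength{\arraycolsep}{3pt}
\begin{array}{c|c|c|c|c|c}
\{a,b\}c & \{b,c\}a & \{c,a\}b & \{\{a,b\},c\} & \{\{b,c\},a\} & \{\{c,a\},b\}\\
\hline
\{x,w\}y & \{w,y\}x & -w^2 & \{\{x,w\},y\} & \{\{w,y\},x\} & 0
\end{array}
\end{equation}
In each row, the nonzero entries are linearly independent in the free $\calO$-algebra. Indeed, let $M$ be the free anticommutative algebra on the generators in question. Its bracket extends to a biderivation of the symmetric algebra $S(M)$, making the latter an almost Poisson algebra. The nonzero iterated brackets of generators, taken up to anticommutativity, form a basis of $M$, and our entries are, up to sign, distinct products of elements of that basis. So they are independent in $S(M)$, hence in the free almost Poisson algebra, and Proposition~\ref{prop:indep} applies.

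By $(\dagger)$, the associator $(a,b,c)$ belongs to $F^1\calO(3)$, and by \eqref{eq:Leibniz} this space is spanned by the first row of \eqref{eq:table}. Write $(a,b,c)$ as a combination of those six monomials, and substitute $a=x$, $b=w$, $c=y$. By \eqref{eq:key} and the independence in the second row, the first five coefficients are $0,0,2v,0,0$. Thus
\begin{equation}\label{eq:assoc}
(a,b,c)=2v\{c,a\}b+t\{\{c,a\},b\}
\end{equation}
for some $t\in\kk$. The associator of any commutative product satisfies
\[
(a,b,c)+(b,c,a)+(c,a,b)=0,
\]
so summing \eqref{eq:assoc} over cyclic permutations gives
\begin{multline}\label{eq:cyclic}
2v\bigl(\{a,b\}c+\{b,c\}a+\{c,a\}b\bigr)\\
+t\bigl(\{\{a,b\},c\}+\{\{b,c\},a\}+\{\{c,a\},b\}\bigr)=0 .
\end{multline}
By the independence in the first row, $v=t=0$.

Now \eqref{eq:Leibniz} is the Leibniz rule and \eqref{eq:assoc} is associativity, so the almost Poisson operad $\calP$ maps onto $\calO$. This map is an isomorphism, since for all $n$
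\[
\dim\calO(n)=\dim\gr\calO(n)=\dim\calP(n)<\infty .\qedhere
\]
\end{proof}

\begin{remark}
In the arXiv versions of \cite{BD,D}, the part of the associator with one bracket is ruled out by skew-symmetry in $a,c$ and the vanishing of the cyclic sum. The general form of the associator used there omits the monomial $\{c,a\}b$, and once it is included, the combination
\[
\{a,b\}c+\{b,c\}a-2\{c,a\}b
\]
satisfies both conditions. Excluding it therefore takes an argument beyond arity three. The proof above allows all six monomials from the outset, so it covers this case too.
\end{remark}

\section{Poisson algebras and the Livernet--Loday family}

The coefficient of $t$ in \eqref{eq:cyclic} is the Jacobiator, so the parameter $t$ should survive when the Jacobi identity is imposed. We end by making this precise. For $t\in\kk$, the Livernet--Loday operad $\calL_t$ is generated by a commutative product and a Lie bracket, subject to the Leibniz rule and the identity $(a,b,c)=t\{\{c,a\},b\}$.

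\begin{proposition}[{cf.\ \cite{BD} and \cite[Prop.~3.3]{D}}]
Let $\calO$ be an operad generated by one binary operation. If the associated graded operad of its commutator filtration is isomorphic to the Poisson operad, then $\calO\cong\calL_t$ for some $t\in\kk$.
\end{proposition}

\begin{proof}
By $(\dagger)$, the Jacobiator belongs to $F^3\calO(3)=0$. Hence the first row of \eqref{eq:table} still spans $F^1\calO(3)$ after we delete the fifth column. The remaining nonzero entries of each row are independent by the previous argument, with the free Lie algebra in place of $M$; note that $\{\{x,w\},y\}\ne0$ there, as one sees by taking $x=e$, $y=f$ in $\mathfrak{sl}_2$. We obtain \eqref{eq:assoc} and \eqref{eq:cyclic} as before, and the latter gives $v=0$. Thus $\calL_t$ maps onto $\calO$. Finally, the defining relations of $\calL_t$ show that $\gr\calL_t$ is a quotient of the Poisson operad $\calP$. Therefore $\dim\calL_t(n)\le\dim\calP(n)=\dim\calO(n)$, and the map is an isomorphism.
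\end{proof}

\end{document}
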